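\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{VALUES OF ANALYTIC FUNCTIONS ON CONVEX SETS:\\
A PROOF WITHOUT LOCALIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of A.~Brudnyi's dimension-free distribution
inequalities for analytic functions in terms of their Chebyshev degree. It uses
neither the localization lemma nor the Brunn--Minkowski theorem. The segments of
the Knothe map are prolonged backwards, and a change of variables on the line
then gives one inequality that controls both large and small values. The
estimate for small values comes out without the logarithmic factor of the
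original theorem.
\end{abstract}

\section{Introduction.}

{\bf 1.1.} We begin with the notation needed to state the theorem. Let
$B_c(0,r)$ be the open Euclidean ball of radius $r$ about the origin in
$\C^n\cong\R^{2n}$, and let $\mathcal O_r$ be the space of functions holomorphic
in it. For $f\in\mathcal O_r$, $r>1$, the {\em Chebyshev degree} $d_f(r)$ is the
least $d$ such that
\begin{equation}\label{remez}
\sup_I|f|\le\left(\frac{4|I|}{|\omega|}\right)^{d}\sup_\omega|f|
\end{equation}
for all real intervals $I\subset B_c(0,1)$ and all measurable $\omega\subset I$
of positive length. It is finite by [Br1, Th.~1.1]. Inequality (\ref{remez})
enters below only as the definition of $d_f(r)$.

A function $h:\R^k\to[0,\infty)$ is {\em log-concave} if the set $\{h>0\}$ is
convex and $\log h$ is concave there. We write $d\mu_h=h\,dx$. When $\mu_h$ is a
probability measure on $V$, the geometric mean of $|f|$ is
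$$
f_V:=\exp\int_V\log|f|\,d\mu_h .
$$
We leave aside the degenerate cases $d_f(r)=0$ (then $f$ is constant) and
$f|_V\equiv0$.

\begin{Th}\label{main}
Let $V\subset B_c(0,1)$ be a convex body in a $k$-dimensional real affine
subspace $\R^k\subset\C^n$, and let $h$ be a log-concave function on $\R^k$,
supported on $V$, with $\mu_h(V)=1$. Let $r>1$, $f\in\mathcal O_r$ and
$d=d_f(r)$. Then for all $\alpha>0$
\begin{align*}
(1)\qquad&\mu_h\{x\in V:\ |f(x)|>\alpha f_V\}\le e\cdot\exp(-\alpha^{1/d}/4000),\\
(2)\qquad&\mu_h\{x\in V:\ |f(x)|\le\alpha f_V\}\le 4000\,\alpha^{1/d}.
\end{align*}
\end{Th}

This contains the main result of Brudnyi [Br2, Th.~1.2]. The bounds there are
$C\exp(-c\alpha^{1/d})$ in (1) and $C(c\alpha)^{1/d}|\log\alpha|^{1/2}$,
$\alpha\le e^{-1}$, in (2), with absolute constants. (The proof there gives
$c=e^{-11}$ in the first bound and $c=e$ in the second.) Two consequences follow
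by integration; in both, $C$ is an absolute constant.

\begin{Cor}\label{c1}
In the setting of Theorem \ref{main}, for every $p>0$,
$$
\int_V|f|^p\,d\mu_h\le\bigl(C\max(1,pd)\bigr)^{pd}(f_V)^p .
$$
\end{Cor}

\begin{Cor}\label{c2}
In the same setting,
$$
\int_V\bigl|\log|f|-\log f_V\bigr|\,d\mu_h\le Cd .
$$
\end{Cor}

What is new here is the proof. Estimates of the order (1) and (2), without the
logarithm, were obtained by Nazarov, Sodin and Volberg [NSV] for all functions
obeying a Remez inequality, and by Carbery and Wright [CW] for polynomials.
Sharp extensions are due to Bobkov and Nazarov [BN] and to Fradelizi [F]. Like
[Br2], these papers rest on localization. One first reduces the problem to a
segment with a log-concave weight, by repeated bisection as in [KLS] or by the
study of extreme points as in [FG]. One then proves a weighted inequality on
that segment.

An older approach, introduced by Bourgain [B] and developed by Bobkov [Bo1],
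[Bo2], uses the Knothe map [K]. It is the closest to ours. It gives bounds for
large values, but for small values it has given weaker estimates than
localization; see the account in [F, \S\S1, 3.2]. We know of no earlier proof of
(2), with or without the logarithm, that avoids localization.

\medskip
{\bf 1.2.} Theorem \ref{main} will be read off from the following inequality.

\begin{Th}\label{basic}
Let $U\subset\R^k$ be a bounded open convex set and $\mu$ a probability measure
on $U$ with a positive log-concave density $h$. Let $g:U\to[0,\infty)$ be
continuous and satisfy
\begin{equation}\label{R}
\sup_I g\le\frac{4|I|}{|\omega|}\sup_\omega g
\end{equation}
for all intervals $I\subset U$ and measurable $\omega\subset I$ of positive
length. Then for all $a,b,\theta>0$
\begin{equation}\label{two}
\mu\{g\le a\}\cdot\bigl(\mu\{g\ge b\}\bigr)^{\theta}
\le 8\Bigl(1+\frac1\theta\Bigr)\frac ab .
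\end{equation}
\end{Th}

From Bourgain and Bobkov we take the idea of transporting $\mu$ by a Knothe map
$T$ towards the set where $g$ is large, and of applying the Remez inequality on
the line through $x$ and $Tx$. They use the points between $x$ and $Tx$, whose
distribution has a density bounded from {\em above}. We use the points
$$
x+s(x-Tx),\qquad s>0,
$$
which lie on the other side of $x$. These points cover $U$, and their density is
bounded from {\em below}. So they must visit $\{g\le a\}$ in proportion to its
measure, while (\ref{R}) limits the time they can spend there. The proof needs
only a change of variables on the line and Fubini's theorem.

\section{Proof of Theorem \ref{basic}.}

{\bf 2.1.} We first prove the lower bound just mentioned, starting with
dimension one. Log-concavity plays no part in this subsection.

\begin{Lm}\label{line}
Let $\varphi$ and $\psi$ be positive bounded continuous functions on bounded open
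intervals $I$ and $J$, with integrals $\Phi$ and $\Psi$. Define $T:I\to J$ by
\begin{equation}\label{mono}
\frac1\Psi\int_{\inf J}^{Tx}\psi=\frac1\Phi\int_{\inf I}^{x}\varphi .
\end{equation}
Let $s>0$, and let $K$ be an interval with $K+sJ\subset(1+s)I$. Then every
bounded Borel function $u\ge0$ vanishing outside $K$ satisfies
$$
\Bigl(\frac\Psi\Phi\Bigr)^{s}\int_\R u\le
\int_I u\bigl(x+s(x-Tx)\bigr)\Bigl(\frac{\psi(Tx)}{\varphi(x)}\Bigr)^{s}dx .
$$
\end{Lm}

\begin{proof}
The map $T$ is an increasing $C^1$ bijection with
$T'(x)=\Psi\varphi(x)/(\Phi\psi(Tx))$. Put $z(x)=x+s(x-Tx)$. The convex function
$t\mapsto t^{-s}$ lies above its tangent at $t=1$, so
$$
z'=1-s(T'-1)\le(T')^{-s}.
$$
Hence for every $[x_0,x_1]\subset I$
$$
\int_{z(x_0)}^{z(x_1)}u=\int_{x_0}^{x_1}u(z(x))\,z'(x)\,dx
\le\int_I u(z(x))\,T'(x)^{-s}\,dx .
$$
(The equality does not require $z$ to be monotone. It is the chain rule for
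continuous $u$, and it extends to bounded Borel $u$ because both sides are
integrals of $u$ against finite signed measures.) Let $x_0$ and $x_1$ tend to
the ends of $I$. By the assumption on $K$,
$$
z(x_0)\to(1+s)\inf I-s\inf J\le\inf K,\qquad
z(x_1)\to(1+s)\sup I-s\sup J\ge\sup K .
$$
So the left-hand side tends to $\int_\R u$, and the lemma follows.
\end{proof}

\begin{Lm}\label{space}
Let $\varphi$ and $\psi$ be positive bounded continuous functions on a bounded
open convex set $U\subset\R^k$. There is a Borel map $T:U\to U$ such that
\begin{equation}\label{cover}
\Bigl(\frac{\int_U\psi}{\int_U\varphi}\Bigr)^{s}\int_U u\le
\int_U u\bigl(x+s(x-Tx)\bigr)\Bigl(\frac{\psi(Tx)}{\varphi(x)}\Bigr)^{s}dx
\end{equation}
for all $s>0$ and all bounded Borel functions $u\ge0$ on $\R^k$ vanishing
outside $U$.
\end{Lm}

\begin{proof}
We use induction on $k$; the map constructed is the Knothe map. For $k=1$ apply
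Lemma \ref{line} with $I=J=K=U$.

For $k>1$ write $x=(\xi,t)\in\R^{k-1}\times\R$. Let $U_*$ be the projection of
$U$ to $\R^{k-1}$, and let $U_\xi=\{t:(\xi,t)\in U\}$. Denote by
$\varphi_*,\psi_*,u_*$ the integrals of $\varphi,\psi,u$ over the fibres $U_\xi$.
The functions $\varphi_*$ and $\psi_*$ are positive and bounded on $U_*$. They are
continuous there by dominated convergence, since the line over a point of $U_*$
meets $\partial U$ in only two points. Let $T_*:U_*\to U_*$ be the map that the
induction hypothesis provides for $\varphi_*$ and $\psi_*$.

For $\xi\in U_*$ put $\eta=T_*\xi$. Let $T_\xi:U_\xi\to U_\eta$ be the map
(\ref{mono}) for the functions $\varphi(\xi,\cdot)$ and $\psi(\eta,\cdot)$, and
set
$$
T(\xi,t)=(\eta,T_\xi t).
$$
This map is Borel, because by (\ref{mono}) the condition $T_\xi t<c$ is an
inequality between two Borel functions of $(\xi,t)$.

Given $s>0$, put $\zeta=\xi+s(\xi-\eta)$. Since $\zeta+s\eta=(1+s)\xi$ and $U$ is
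convex, we have $U_\zeta+sU_\eta\subset(1+s)U_\xi$. Lemma \ref{line} with
$K=U_\zeta$ gives
$$
u_*(\zeta)\Bigl(\frac{\psi_*(\eta)}{\varphi_*(\xi)}\Bigr)^{s}\le
\int_{U_\xi}u\bigl(\zeta,\,t+s(t-T_\xi t)\bigr)
\Bigl(\frac{\psi(\eta,T_\xi t)}{\varphi(\xi,t)}\Bigr)^{s}dt .
$$
(If $U_\zeta$ is empty, the left-hand side is zero.) Integrate over $\xi\in U_*$.
On the right we get the right-hand side of (\ref{cover}). On the left, by the
induction hypothesis applied to $u_*$, we get at least the left-hand side of
(\ref{cover}).
\end{proof}

{\bf 2.2. Proof of Theorem \ref{basic}.} We may assume that $a<b$. Put
$$
S=\{g\le a\},\qquad P=\mu\{g\ge b\},\qquad
G=\frac1b\min\bigl(\max(g,a),b\bigr).
$$
The density $h$ is continuous and bounded, being log-concave on a bounded open
convex set. So Lemma \ref{space} applies to
$$
\varphi=h,\qquad\psi=hG^{2/\theta},\qquad u=h\mathbf 1_S .
$$
Here $\int\varphi=1$ and $\int\psi\ge P$. Write $y=Tx$ and $z_s=x+s(x-y)$. Since
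$x=(z_s+sy)/(1+s)$, log-concavity gives $h(z_s)h(y)^s\le h(x)^{1+s}$ whenever
$z_s\in U$. Thus (\ref{cover}) yields
$$
P^s\mu(S)\le\int_U\mathbf 1_S(z_s)\,G(y)^{2s/\theta}\,d\mu(x).
$$
For $\theta/2\le s\le\theta$ we have $P^s\ge P^\theta$ and
$G^{2s/\theta}\le G$. The map $T$ does not depend on $s$, so integration over
these $s$ gives
\begin{equation}\label{aver}
\frac\theta2\,P^\theta\mu(S)\le\int_U|\omega_x|\,G(y)\,d\mu(x),\qquad
\omega_x:=\{s\in[\theta/2,\theta]:\ z_s\in S\}.
\end{equation}
It remains to check that for every $x\in U$
\begin{equation}\label{point}
|\omega_x|\,G(y)\le4(1+\theta)\,a/b .
\end{equation}
If $g(y)\le a$, then $G(y)=a/b$, and (\ref{point}) holds because
$|\omega_x|\le\theta/2$. Suppose that $g(y)>a$ and $|\omega_x|>0$; then
$x\ne y$. Those points $z_s$, $-1\le s\le\theta$, which lie in $U$ form an
interval containing $y=z_{-1}$. The points $z_s$ with $s\in\omega_x$ make up at
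least the fraction $|\omega_x|/(1+\theta)$ of this interval, and $g\le a$ at
each of them. By (\ref{R}), $g(y)\le4(1+\theta)a/|\omega_x|$. Since
$G(y)\le g(y)/b$, this proves (\ref{point}).

Inserting (\ref{point}) into (\ref{aver}) we obtain (\ref{two}). \hfill$\Box$

\section{Proof of Theorem \ref{main} and Corollaries.}

{\bf Proof of Theorem \ref{main}.} Let $U$ be the interior of the convex set
$\{h>0\}$ in $\R^k$. It carries the whole of $\mu=\mu_h$. The function
$g=|f|^{1/d}$ satisfies (\ref{R}) by (\ref{remez}). Put $g_V=(f_V)^{1/d}$, and
let $m$ be a median of $g$, so that $\mu\{g\le m\}\ge1/2$ and
$\mu\{g\ge m\}\ge1/2$. We have $m>0$, since the zeros of the nonzero real
analytic function $f|_V$ form a null set.

Theorem \ref{basic} with $a=tm$, $b=m$, $\theta=1$ gives
\begin{equation}\label{small}
\mu\{g\le tm\}\le32\,t\qquad(t>0).
\end{equation}
For $t>16e$ take instead $a=m$, $b=tm$, and define $\theta$ by
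$1+1/\theta=t/(16e)$. Then $(\mu\{g\ge tm\})^\theta\le1/e$, that is,
\begin{equation}\label{large}
\mu\{g\ge tm\}\le\exp\Bigl(1-\frac t{16e}\Bigr).
\end{equation}
For $0<t\le16e$ this inequality is trivial.

We now compare $m$ with $g_V$. By (\ref{small}),
$$
\log\frac m{g_V}=\int_U\log\frac mg\,d\mu
\le\int_0^\infty\min(1,32e^{-t})\,dt=\log(32e).
$$
By Jensen's inequality and (\ref{large}),
$$
\frac{g_V}m\le\int_U\frac gm\,d\mu
\le\int_0^\infty\min\bigl(1,e^{1-t/(16e)}\bigr)\,dt=32e .
$$
Therefore
$$
\{|f|>\alpha f_V\}\subset\Bigl\{g\ge\frac{\alpha^{1/d}}{32e}\,m\Bigr\},\qquad
\{|f|\le\alpha f_V\}\subset\{g\le32e\,\alpha^{1/d}m\}.
$$
Now (1) follows from (\ref{large}) and (2) from (\ref{small}), because $512e^2$
and $1024e$ are both less than $4000$. \hfill$\Box$

\medskip
{\bf Proofs of Corollaries.} Put $q=pd$. If $q\ge1$, then by (1)
$$
\int_V(g/g_V)^q\,d\mu\le e\int_0^\infty qt^{q-1}e^{-t/4000}\,dt
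=e\,4000^q\,\Gamma(q+1)\le(4000\,e\,q)^q .
$$
The case $q<1$ reduces to $q=1$ by H\"older's inequality. This proves Corollary
\ref{c1}. Next, by (1) and (2),
$$
\mu\{|\log(g/g_V)|>t\}\le e\cdot\exp(-e^t/4000)+4000\,e^{-t}.
$$
Integrating over $t>0$ and multiplying by $d$ we obtain Corollary \ref{c2}.
\hfill$\Box$

\section{Concluding Remarks.}

(a) Analyticity is not used in Theorem \ref{basic}. If (\ref{R}) holds with a
constant $A\ge1$ in place of $4$, the same proof gives (\ref{two}) with $2A$ in
place of $8$. By the classical Remez inequality, (\ref{R}) holds for
$g=|Q|^{1/d}$ whenever $Q$ is a polynomial of degree at most $d$. So the argument
also proves, up to absolute constants, the distribution inequalities for
polynomials of [NSV]. It does not give the exact dilation inequalities of [NSV],
[BN] and [F], which Theorem \ref{main} does not require.

(b) For a single value of $s$, Lemma \ref{space} is a form of the
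Pr\'ekopa--Leindler inequality on $U$. Indeed, if
$u(z)\psi(y)^s\le\varphi(x)^{1+s}$ whenever $x=(z+sy)/(1+s)$, then (\ref{cover})
gives $\int u\,(\int\psi)^s\le(\int\varphi)^{1+s}$. Its proof follows the
classical one: a monotone parametrization on the line, which goes back to
Henstock and Macbeath [HM], and induction on the dimension. Other versions of
that inequality involving several points appear in [CM]. Our variation is to
transport the density at the {\em middle} point $x$ to the density at the
endpoint $y$. The map is then independent of $u$ and $s$, which is what allows
the averaging in (\ref{aver}). The map $x\mapsto z_s$ need not be injective, and
we use only the fact that it covers $U$. The same device underlies the
Alexandrov--Bakelman--Pucci method; see [C].

\end{document}
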